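# Optimal suppression of inhomogeneous broadening in digital quantum simulators of hybrid spin-photon qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin ensembles coupled to superconducting resonators provide a scalable platform for digital quantum simulation, but the spread of spin frequencies drains information into dark modes. Cavity protection reduces this leakage, to about 1% per qubit in the original proposal. Here we show that the leakage can be made exponentially small in the gate time, and we determine the best possible exponent. We first construct bounded couplings that move a qubit between a protected ensemble and a pair of resonators, with an error given by an exact formula. For the coupling and linewidth of the original proposal, broadening contributes less than $1.5\times10^{-9}$ to a transfer lasting 84 ns. We then allow arbitrary control of the superconducting circuit. For a spin line filling $[-B,B]$ and qubit levels at $\pm E$, weakly hybridized with two auxiliary resonators, the smallest error of any nontrivial gate of duration $T$ is $e^{-\Phi T+o(T)}$, with $\Phi=\int_B^E\sqrt{(E^2-x^2)/(x^2-B^2)}\,dx$. All results are analytical.

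## I. Introduction

The dynamics of interacting quantum particles is generally too costly to follow on a classical computer. A digital quantum simulator reproduces it with a sequence of gates [1,2]. The models within reach are then limited by the error that each gate adds.

Chiesa *et al.* [3] proposed a universal simulator made of superconducting resonators, in which each qubit is one excitation shared between a photon and a spin ensemble [4]. They identified inhomogeneous broadening (IB) of the spins as the main weakness of the encoding. Their remedy was cavity protection [5–7], in which a strong collective coupling separates the computational modes from the dark ones. They estimated a residual leakage of about 1%, and later studied longer gate sequences numerically in this regime [8]. A fixed leakage per qubit, however, limits the size of any simulation.

Other approaches to IB use spin echoes [9], spectral tailoring of the ensemble [10], optimized pulses [11,12] or parametric driving [13]. Recently, periodic modulation of the resonator was predicted to extend storage by an order of magnitude [14]. An on-demand coupling between a circuit and an ensemble has also been demonstrated, with a simulated swap efficiency of 98.9% and with IB listed among the remaining obstacles [15]. To our knowledge, none of these works proves exponential suppression of the gate error or determines how small that error can be.

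Here we do both. We encode the qubit in the exact polaritons, prescribe the photon amplitude, and solve for the couplings that produce it. This gives an exact leakage formula, and an error bound for simulations of any size (Sec. III). We then find the optimal error exponent over all controls of the circuit, including nonlinear ones (Sec. IV).

Several ingredients have precedents. Prescribing a field and solving for the control is standard in photon emission and storage [16]. Chebyshev windows and input shaping are classical [17], and related windows reduce leakage in transmon gates [18]. Elliptic exponents arise from comb functions in approximation theory [19], and were recently found for a different extremal problem in sampling [20]. The new elements are the exact construction for both states of a hybrid qubit, a lower bound valid for every circuit control, and a gate that attains it.

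## II. An architecture of dressed spin-photon qubits

Each cell contains a *logical* resonator $a$, coupled to a spin ensemble, and two *auxiliary* resonators $\tilde a_0,\tilde a_1$. We set $\hbar=1$ and measure frequencies from the center of the spin line. As in Ref. [3], we use the rotating-wave approximation and describe the spins by oscillators:

$$
H(t)=\int x\,b_x^\dagger b_x\,d\mu(x)+G\int(a^\dagger b_x+b_x^\dagger a)\,d\mu(x)+H_c(t). \tag{1}
$$

Here $G$ is the collective coupling. The probability measure $\mu$ is the coupling-weighted line shape, supported in $[-B,B]$. Gaussian tails are treated in Sec. III A. The term $H_c$ acts only on the circuit. Its simplest form is

$$
H_c=\Delta a^\dagger a+\sum_{j=0,1}\left[\omega_j\tilde a_j^\dagger\tilde a_j+g_j(t)a^\dagger\tilde a_j+g_j^*(t)\tilde a_j^\dagger a\right]. \tag{2}
$$

Complex, switchable couplings $g_j$ of this kind are provided by parametric couplers [15,21]. A single excitation has spin, logical and auxiliary amplitudes $(s(x),\alpha,z_j)$, which obey

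$$
i\dot s=xs+G\alpha,\qquad i\dot\alpha=\Delta\alpha+G\!\int\! s\,d\mu+\sum_jg_jz_j,\qquad i\dot z_j=\omega_jz_j+g_j^*\alpha . \tag{3}
$$

In the idle configuration the couplings take real constant values $\kappa_j$. We encode the qubit in two normalized real eigenstates $\psi_0,\psi_1$ of the idle cell. They must have distinct energies with $|E_k|>B$, and logical amplitudes $\alpha_k\neq0$. Their spin amplitudes are

$$
s_k(x)=\frac{G\alpha_k}{E_k-x}. \tag{4}
$$

For $\kappa_j=0$ the energies solve $E_k-\Delta=G^2\int d\mu/(E_k-x)$. There is one solution on each side of the line whenever $G^2>2B(B+|\Delta|)$.

These states are the polaritons of Refs. [5,6], that is, the dressed versions of the spin and photon states of Ref. [3]. Since they are eigenstates, an idle qubit does not leak. Its known phases are absorbed into later gates. We write $V$ for the isometry with columns $\psi_k$, and $V(t)$ for the one with columns $e^{-iE_kt}\psi_k$.

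Throughout, the *error* $\epsilon$ of an operation is the squared operator norm of the difference between the actual and the desired evolution, restricted to encoded inputs. It bounds the worst-case infidelity, including leakage.

## III. Quantum simulations with exponentially small leakage

In this Section the couplers are off in the idle configuration, $\kappa_j=0$. A gate has three steps. Each qubit involved is transferred to its auxiliary resonators, the gate is applied to the photons, and the qubit is transferred back.

### A. Transfer of a qubit to the auxiliary resonators

Imagine removing the photon component of a polariton suddenly, at time $t'$. The spin component is left behind, and then evolves at its bare frequencies $x$. Now superpose such histories with a weight $p(t')$. The residues carry phases $e^{i(x-E_k)t'}$, so they can be made to cancel. We show that Eq. (2) produces exactly this superposition, for both logical states at once.

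Let $\Lambda$ be the triangular pulse of unit area on $[0,2h]$. Choose weights $q_j\ge0$ with $\sum_jq_j=1$ and $q_0>0$, and define

$$
p(t)=\sum_{j=0}^nq_j\Lambda(t-jh),\qquad P(t)=\int_0^tp\,dt',\qquad \varphi(\nu)=\int p(t)e^{i\nu t}dt. \tag{5}
$$

The duration is $T=(n+2)h$.

**Result 1.** *There are couplings $g_0(t),g_1(t)$ for which the input $\psi_k$ has logical amplitude $[1-P(t)]\alpha_ke^{-iE_kt}$, for both $k$. The population left in the spins at time $T$ is exactly*

$$
\epsilon_k=\int|s_k(x)|^2\,|\varphi(x-E_k)|^2\,d\mu(x). \tag{6}
$$

*These couplings map $\psi_k$ to a photon in $\tilde a_k$ with error $\epsilon\le2(\epsilon_0+\epsilon_1)$. Their magnitude is bounded by a constant that does not depend on $n$ or on the weights. The couplings $g_j^*(T-t)$ perform the inverse transfer with the same error.*

The proof is in App. A. It gives the couplings through an ordinary differential equation for a $2\times2$ matrix.

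To make Eq. (6) small, set

$$
\bar E=\tfrac12(|E_0|+|E_1|),\qquad \bar B=B+\tfrac12\big||E_0|-|E_1|\big|<\bar E,\qquad h=\pi/\bar E .
$$

With Dolph–Chebyshev weights we obtain (App. A)

$$
\epsilon\le16\tan^{2n}\!\left(\frac{\pi\bar B}{4\bar E}\right),\qquad T=\frac{(n+2)\pi}{\bar E}. \tag{7}
$$

This holds for every $n$ and every line shape supported in $[-B,B]$.

For a numerical illustration we take the ensemble of Ref. [3], with $G/2\pi=30$ MHz and a Gaussian line of FWHM 1 MHz. Its standard deviation is $\sigma/2\pi=0.425$ MHz. We work at $\Delta=0$, cut the line at $B=10\sigma$, and use binomial weights $q_j=2^{-n}\binom nj$. Then (App. A)

$$
\epsilon\le2\left(\frac2\pi\right)^4\left(1-\frac BG\right)^{-6}(2n-1)!!\left(\frac{\pi\sigma}{2G}\right)^{2n},\qquad T\le\frac{(n+2)\pi}{G}. \tag{8}
$$

| $n$ | duration at most | error at most |
|---|---|---|
| 2 | 67 ns | $6.1\times10^{-7}$ |
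| 3 | 84 ns | $1.5\times10^{-9}$ |
| 4 | 100 ns | $5.2\times10^{-12}$ |

**Table I.** Values of the bound (8) on the error that IB causes in one transfer.

The omitted tails have weight $\eta<2\times10^{-23}$. On a single excitation they couple to the resonator with norm $G\sqrt\eta<10^{-3}\,\mathrm s^{-1}$. By Duhamel's formula, they add at most this rate times the elapsed time to the norm error of each qubit.

The 1% leakage of Ref. [3] refers to $\Delta=6G$, so part of the gain comes from working at resonance. Even there, the bare encoding would leak about $\sigma^2/G^2=2\times10^{-4}$.

### B. Digital simulation of spin and Fermi-Hubbard models

After the transfer, each active qubit is a photon in one of two resonators that are decoupled from all spins. One-qubit gates are beam splitters and phase shifts. Controlled-phase gates follow from the hopping and transmon sequence of Ref. [3], applied to the $\tilde a_1$ modes. Photons can cross the empty auxiliary resonators of idle cells, so gates between distant qubits do not need a second spin transition.

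The spin and Hubbard circuits of Ref. [3] therefore carry over, with the same gates performed in parallel. We treat the photonic gates as ideal, because their errors do not involve the spins.

Consider any circuit of depth $L$ on $N$ qubits. It contains at most $2NL$ transfers. Write the difference between the actual and ideal circuits as a telescoping sum. In each term, one actual step acts on an ideal state, and the later steps are unitary. Each transfer thus contributes at most $\sqrt\epsilon$, and

$$
\|\Psi_{\rm actual}-\Psi_{\rm ideal}\|\le2NL\sqrt\epsilon\le8NL\tan^n\!\left(\frac{\pi\bar B}{4\bar E}\right). \tag{9}
$$

This bound includes any later re-emission of leaked amplitude. It needs no Markov approximation and no reset of the spins.

A total error $\delta$ in norm therefore costs a time $O(\ln(NL/\delta))$ per transfer, at fixed coupling strength. For a line of bounded support, IB places no limit on the size or the accuracy of the simulation.

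## IV. Optimal gates with inhomogeneously broadened spin ensembles

We now ask how fast the error can decrease under any control. Let $H_c(t)$ in Eq. (1) be an arbitrary Hamiltonian of the resonators and of any ancillas, and allow instantaneous unitaries on the circuit. This class includes transmons, drives and squeezing. By dilation, it also includes measurement with feedback. We require only that $\langle a^\dagger a\rangle\le\bar n$ in each logical resonator for encoded inputs, with $\bar n\ge1$ fixed.

Let $\mathcal U$ be a gate on a fixed number $m$ of identical cells, defined relative to the idle evolution. The target is $V(T)^{\otimes m}\mathcal U\otimes|\chi\rangle$, where $\chi$ is any ancilla state that does not depend on the input. Let $\epsilon_*(T)$ be the infimum of the error over all controls of duration $T$. We use two conditions.

(i) The line has a density bounded away from zero on each compact subinterval of $(-B,B)$.

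(ii) The auxiliary components of $\psi_0$ and $\psi_1$ are linearly independent.

Condition (ii) holds for arbitrarily weak nonzero idle couplings $\kappa_j$, provided that $\omega_0\ne\omega_1$. Indeed, these components are $\kappa_j\alpha_k/(E_k-\omega_j)$, which form a rescaled Cauchy matrix.

**Result 2.** *Assume (i) and (ii), and let $E=\min_k|E_k|$. For every gate that is not diagonal in the computational basis,*

$$
\lim_{T\to\infty}\frac{-\ln\epsilon_*(T)}{T}=\Phi\equiv\int_B^E\sqrt{\frac{E^2-x^2}{x^2-B^2}}\,dx . \tag{10}
$$

*If $|E_0|=|E_1|$, the same holds for every gate that is not a multiple of the identity. The lower bound on $\epsilon_*$ uses only (i), and the matching construction uses only (ii).*

In terms of complete elliptic integrals of modulus $\sqrt{1-B^2/E^2}$, the exponent is $\Phi=E(\mathsf K-\mathsf E)$. Its limits are

$$
\Phi\simeq E\left(\ln\frac{4E}{B}-1\right)\quad(B\ll E),\qquad \Phi\simeq\frac\pi2(E-B)\quad(B\to E). \tag{11}
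$$

The shortest gate with error $\epsilon$ thus lasts $[1+o(1)]\ln(1/\epsilon)/\Phi$. This time does not depend on the gate, on the shape of the line within its support, or on the nonlinear elements available.

The lower bound (App. B) follows because the spins respond linearly to $a$, whatever the circuit does. The unwanted spin amplitude, with its poles removed, is an entire function of $x$ whose growth is limited by $T$. The gate fixes a nonzero value of this function at a polariton energy, so it cannot be too small on the line.

Attaining the bound takes two steps. First, we construct pulses with the extremal spectrum that are still close to a positive Gaussian in time (App. C). Condition (ii) provides the small reserve of norm needed to realize them.

Second, reading and then writing would use only half of the time for each transfer, and would give the exponent $\Phi/2$. We instead run the two transfers almost simultaneously, in two branches of a superposition (App. D). Amplitude passes between the branches only when all the excitations are in the auxiliary resonators, and the gate is applied in that passage.

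## V. Discussion and perspectives

*Sources of errors.* Our bounds concern IB. Photon loss, imperfect couplers and transmon errors remain. For resonators at 14 GHz with $Q=10^6$, an 84 ns transfer loses the photon with probability up to about 0.7%, far above the entries of Table I. The pulses also depend on the line shape, which must be measured, and we have not bounded the effect of calibration errors. Lorentzian tails are not covered, and are known to defeat cavity protection [5,6].

*Resources.* Compared with the linear array of Ref. [3], the scheme adds one auxiliary resonator per qubit and switchable couplers. Each gate is lengthened by two transfers. Result 1 needs only linear couplers and holds at finite times. Result 2 is asymptotic, and its optimal gate uses general nonlinear circuit control. It is a fundamental limit rather than a pulse sequence for present devices.

For $|E_0|=|E_1|$, the explicit gates of Sec. III reach the exponent $(E/\pi)\ln\cot(\pi B/4E)$. This tends to $\Phi/\pi$ in both limits of Eq. (11). When the idle couplings are exactly zero, the optimal exponent lies between this value and $\Phi$, and we have not determined it.

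*Summary.* A hybrid spin-photon simulator can be operated so that broadening causes an exponentially small error, without echoes or spectral tailoring. Its cost is then logarithmic in the size of the simulation. Equation (10) gives the best rate that control of the superconducting circuit can achieve.

## Appendix A: Couplings that generate a prescribed evolution

### 1. Completing a trajectory

**Lemma 1.** *Let $H_0(t)$ be bounded, self-adjoint and continuous on a Hilbert space $\mathcal K$. Let $Y(t):\mathbb C^d\to\mathcal K$ be continuously differentiable on an interval where $D=1-Y^\dagger Y>0$, and put $S=i\dot Y-H_0Y$. Choose a $d\times d$ matrix $Z(t_0)$ with $Z^\dagger Z=D$ at one time $t_0$. Then $Z$ extends to the whole interval, with $Z^\dagger Z=D$ and*

$$
i\frac d{dt}\begin{pmatrix}Y\\Z\end{pmatrix}=\begin{pmatrix}H_0&K\\K^\dagger&0\end{pmatrix}\begin{pmatrix}Y\\Z\end{pmatrix},\qquad K=SZ^{-1}. \tag{A1}
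$$

*Proof.* Solve $i\dot Z=(Z^\dagger)^{-1}S^\dagger Y$ near $t_0$. This is the second row of (A1), and the first row holds by the definition of $K$. The block operator is self-adjoint, so $Y^\dagger Y+Z^\dagger Z=1$ is conserved. Hence $Z$ and $Z^{-1}$ stay bounded on compact subintervals, and the solution extends. ∎

For one cell, $\mathcal K$ holds the spin and logical amplitudes, and the two columns of $Y$ correspond to the two inputs. The frequencies $\omega_j$ are absorbed into the phases of $g_j$.

Suppose that $Y$ satisfies the first of Eqs. (3). Then $S$ has only a logical component, which is a row vector $\mathbf d(t)$. Equation (A1) becomes Eq. (3), with

$$
(g_0,g_1)=\mathbf d\,Z^{-1},\qquad |g_0|^2+|g_1|^2=\max_{v\ne0}\frac{|\mathbf dv|^2}{v^\dagger Dv}. \tag{A2}
$$

Let $p_k$ be any continuous complex pulse on $[0,T]$ with unit integral, and let $P_k(t)=\int_0^tp_k\,dt'$. Differentiation shows that the first of Eqs. (3) is solved by

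$$
\begin{aligned}
\alpha(t)&=[1-P_k(t)]\,\alpha_ke^{-iE_kt},\\
s(x,t)&=s_k(x)\Big\{[1-P_k(t)]e^{-iE_kt}+e^{-ixt}\!\int_0^tp_k(t')e^{i(x-E_k)t'}dt'\Big\}.
\end{aligned} \tag{A3}
$$

At $t=T$ the logical amplitude vanishes, and the spin population is given by Eq. (6).

### 2. Proof of Result 1

Take $p_0=p_1=p$ in (A3), and define $\mathbf a(t)=(\alpha_0e^{-iE_0t},\alpha_1e^{-iE_1t})$. Let $Y_{t'}(t)$ be the idle evolution for $t\le t'$. For $t>t'$, let it have zero logical amplitude and freely evolving spins. Then $Y=\int p(t')Y_{t'}\,dt'$.

For $t>t'$ we have $Y_{t'}^\dagger Y_{t'}=1-\mathbf a(t')^\dagger\mathbf a(t')$. Convexity of the squared norm therefore gives

$$
D(t)\ge D_p(t)\equiv\int_0^tp(t')\,\mathbf a(t')^\dagger\mathbf a(t')\,dt'. \tag{A4}
$$

This matrix is positive definite for $t>0$, because the two components of $\mathbf a$ are linearly independent functions on every interval. The source term is

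$$
\mathbf d(t)=-ip(t)\mathbf a(t)-G\int_0^tp(t')\,\mathbf b_{t'}(t)\,dt'. \tag{A5}
$$

Here $\mathbf b_{t'}$ is the $\mu$-integral of the spin component of $Y_{t'}$, so $\|\mathbf b_{t'}\|\le1$.

We claim that for $p=\Lambda$ there is a constant $M$ with

$$
|\mathbf d(t)v|^2\le M^2\,v^\dagger D_p(t)v\qquad\text{for all }t\ge0\text{ and all }v. \tag{A6}
$$

Away from $t=0$ this holds because $\mathbf d$ is bounded and $D_p$ is positive definite and nondecreasing. Near $t=0$, use the coordinates $y_0=\mathbf a(0)v$ and $y_1=\dot{\mathbf a}(0)v$, which are independent because $E_0\neq E_1$. Since $\Lambda(t)=t/h^2$ there, we have

$$
v^\dagger D_pv\ge c\,t^2(|y_0|^2+t^2|y_1|^2),\qquad |\mathbf dv|\le C\,t(|y_0|+t|y_1|),
$$

for positive constants $c$ and $C$. This proves the claim.

Translating $\Lambda$ in time only multiplies the columns by phases, so $M$ is unchanged. Both $\mathbf d$ and $D_p$ are linear in $p$. By convexity, (A6) therefore holds with the same $M$ for every pulse (5).

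Apply Lemma 1 on $(0,T]$ with $Z(T)=D(T)^{1/2}$. Equations (A2), (A4) and (A6) bound the couplings by $M$. As $t\to0$ we have $Z\to0$ and $Y\to V$, so $(Y,Z)$ is the solution of Eq. (3) with the required initial data. The desired final values are $Y=0$ and $Z=1$. Hence

$$
\epsilon=\|Y^\dagger Y+(1-D^{1/2})^2\|=2\|1-D^{1/2}\|\le2\|Y(T)\|^2\le2(\epsilon_0+\epsilon_1).
$$

Finally, let $U$ be the single-particle propagator and let $J$ embed the qubit in the auxiliary modes. The couplings $g_j^*(T-t)$ generate the transpose $U^{\mathsf T}$. Since $V$ and $J$ are real,

$$
\|U^{\mathsf T}J-V\|=\|U^\dagger J-V\|=\|J-UV\|.
$$

The inverse transfer thus has the same error. ∎

### 3. Choice of the weights

Write $\operatorname{sinc}y=\sin y/y$. Then $|\varphi(\nu)|=\operatorname{sinc}^2(\nu h/2)\,|\sum_jq_je^{ij\nu h}|$. Let $\mathcal T_n$ be the Chebyshev polynomial, put $c=\sin(\pi\bar B/2\bar E)$, and define the weights by

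$$
\sum_{j=0}^nq_je^{ij\nu h}=e^{in\nu h/2}\,\frac{\mathcal T_n(\cos(\nu h/2)/c)}{\mathcal T_n(1/c)} .
$$

They sum to one, and $q_0>0$. To see that they are nonnegative, expand

$$
\mathcal T_n(y/c)=\sum_l\frac{(1/c-1)^l}{l!}\,y^l\,\mathcal T_n^{(l)}(y).
$$

Differentiation and multiplication by $y$ both preserve the nonnegativity of Chebyshev coefficients, so every term has nonnegative coefficients.

For $|x|\le B$, the frequency $|x-E_k|$ lies within $\bar B$ of $\bar E$. There $|\cos(\nu h/2)|\le c$, so

$$
|\varphi|\le\frac1{\mathcal T_n(1/c)}\le2\tan^n\!\left(\frac{\pi\bar B}{4\bar E}\right).
$$

Together with $\|s_k\|\le1$, this gives Eq. (7).

For a symmetric line at $\Delta=0$, the energies are $\pm E$. Jensen's inequality in the eigenvalue equation gives $E\ge G$. With binomial weights and $h=\pi/E$,

$$
|\varphi(x-E_k)|\le\left(\frac2\pi\right)^2\left(1-\frac BE\right)^{-2}\left|\frac{\pi x}{2E}\right|^n .
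$$

Also, $|s_k|\le|\alpha_k|(1-B/E)^{-1}$ and $\alpha_0^2+\alpha_1^2\le1$. The moments of the truncated Gaussian obey $\langle x^{2n}\rangle\le(2n-1)!!\,\sigma^{2n}$. Inserting these bounds in Eq. (6) gives Eq. (8).

## Appendix B: Lower bound for arbitrary circuit controls

### 1. An estimate for entire functions

For $\operatorname{Im}z\ge0$, using the principal square root, define

$$
\theta(z)=\int_0^z\sqrt{\frac{y^2-E^2}{y^2-B^2}}\,dy,\qquad u(z)=\operatorname{Im}\theta(z)-\Phi .
$$

Extend $u$ by $u(\bar z)=u(z)$. The derivative $\theta'$ has positive real part in the upper half-plane. On the real axis it is imaginary for $B<|x|<E$, and real elsewhere. At infinity it equals $1+O(z^{-2})$. Consequently:

- $u=-\Phi$ on $[-B,B]$, $u$ increases with $|x|$ for $B<|x|<E$, and $u=0$ for real $|x|\ge E$.
- $u$ is harmonic outside the set $\mathcal S=[-B,B]\cup\{x\in\mathbb R:|x|\ge E\}$.
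- $u$ is uniformly continuous, and $u-|\operatorname{Im}z|$ is bounded.

**Lemma 2.** *Assume (i). Let $F$ be entire, with*

$$
|F(z)|\le C(1+T)(1+|z|)^2\max(1,|e^{izT}|)
$$

*and $|F(E)|\ge c$, where $C,c>0$ do not depend on $T$. Then $\|F\|_{L^2(\mu)}\ge e^{-\Phi T/2-o(T)}$, uniformly in $F$. The same holds with $F(-E)$ in place of $F(E)$.*

*Proof.* The function $f(z)=e^{-izT/2}F(z)\operatorname{sinc}^2(z/E-1)$ has exponential type at most $\tau=T/2+2/E$. On the real axis it is bounded by $R=C'(1+T)$. The standard bounds for such functions [22] give $|f(z)|\le Re^{\tau|\operatorname{Im}z|}$ everywhere, and $|f'|\le\tau R$ on the real axis.

Let $\tilde f(z)$ be the average of $f(z+y)$ over $|y|\le\eta=c/(2\tau R)$. It has the same growth bound, and $|\tilde f(E)|\ge c/2$.

Fix $0<B_1<B$ and $E_1>E$, and let $u_1,\Phi_1,\mathcal S_1$ correspond to these endpoints. For large $T$, condition (i) and the Cauchy–Schwarz inequality give

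$$
\max_{|x|\le B_1}|\tilde f(x)|\le C''\eta^{-1/2}\|F\|_{L^2(\mu)}. \tag{B1}
$$

Suppose that this maximum were at most $Re^{-\tau\Phi_1}$. Then $\ln|\tilde f/R|-\tau u_1$ would be nonpositive on $\mathcal S_1$. It is subharmonic and bounded above outside $\mathcal S_1$, so the extended maximum principle [22] would make it nonpositive everywhere. At $z=E$ this reads $c/2\le Re^{\tau u_1(E)}$, which fails for large $T$ because $u_1(E)<0$.

Thus (B1) gives $\|F\|_{L^2(\mu)}\ge\eta^{1/2}Re^{-\tau\Phi_1}/C''$. Now let $B_1\to B$ and $E_1\to E$. The case of $-E$ is the same, since $u$ is even. ∎

### 2. Application to a gate

Single out one qubit, and write $\mathcal U$ in blocks $\mathcal U_{lk}$ with respect to it. Fix unit vectors $\xi,\xi'$ of the other qubits, and put $c_{lk}=\langle\xi'|\mathcal U_{lk}|\xi\rangle$.

Let $\Psi_k$ be the encoded input $(k,\xi)$, including the initial ancilla state. Let $\Psi_\emptyset$ be the same vector with the chosen cell empty. Let $\Xi$ have that cell empty, the other cells in $V(T)^{\otimes(m-1)}\xi'$, and the ancillas in $\chi$.

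Every circuit operation commutes with $b_x$. Hence $[b_x,H]=xb_x+Ga$ for every control, and integration gives

$$
e^{ixT}\langle\Xi|b_xU(T,0)|\Psi_k\rangle=\lambda s_k(x)-iG\int_0^Te^{ixt}A_k(t)\,dt. \tag{B2}
$$

Here $U$ is the full propagator, and

$$
\lambda=\langle\Xi|U(T,0)|\Psi_\emptyset\rangle,\qquad A_k(t)=\langle\Xi|U(T,t)\,a\,U(t,0)|\Psi_k\rangle .
$$

We have $|\lambda|\le1$ and $|A_k|\le\sqrt{\bar n}$. Note that $\lambda$ does not depend on $k$.

For a perfect gate, the left side of (B2) would equal $\sum_lc_{lk}e^{i(x-E_l)T}s_l(x)$. The actual value differs from this by at most $\sqrt\epsilon$ in $L^2(\mu)$. This follows from Bessel's inequality, since creating orthonormal spin modes on $\Xi$ yields orthonormal vectors.

Define

$$
F_k(z)=(z-E_0)(z-E_1)\Big[\lambda s_k(z)-\sum_lc_{lk}e^{i(z-E_l)T}s_l(z)-iG\!\int_0^T\!e^{izt}A_k\,dt\Big].
$$

By Eq. (4) this function is entire, and it obeys the growth bound of Lemma 2. Moreover, $\|F_k\|_{L^2(\mu)}\le C\sqrt\epsilon$, and

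$$
|F_k(E_l)|=G\,|\alpha_l|\,|E_0-E_1|\,|\lambda\delta_{lk}-c_{lk}|. \tag{B3}
$$

If $\mathcal U$ is not diagonal, some qubit has a nonzero off-diagonal block. By unitarity, both of its off-diagonal blocks are nonzero. Choose $l$ with $|E_l|=E$, take $k\neq l$, and choose $\xi,\xi'$ with $c_{lk}\ne0$.

If $\mathcal U$ is diagonal but not a multiple of the identity, we can arrange $c_{00}\neq c_{11}$. Then $|\lambda-c_{kk}|\ge|c_{00}-c_{11}|/2$ for at least one $k$. In this case Result 2 assumes $|E_0|=|E_1|=E$.

In both cases, (B3) is bounded below independently of $T$ and of the control. Lemma 2 gives $\epsilon\ge e^{-\Phi T-o(T)}$. ∎

## Appendix C: Pulses with the extremal spectrum

**Lemma 3.** *For every $0<\Phi_*<\Phi$ there are $\tau_0,\zeta>0$ and an entire function $f_0$, of exponential type at most $\tau_0$, such that*

$$
f_0(E)=1,\qquad 0\le f_0(x)\le\operatorname{sinc}^2\zeta(x-E)\ \text{ on }\mathbb R,\qquad f_0\le e^{-\tau_0\Phi_*}\ \text{ on }[-B,B].
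$$

*Proof.* Use units with $E=1$. The function $i\theta'$ has positive imaginary part in the upper half-plane. Its Herglotz representation, integrated once, gives

$$
u(z)+\Phi=\int_0^\infty\ln|1-z^2/y^2|\,d\rho(y),\qquad \rho(y)=\operatorname{Re}\theta(y)/\pi .
$$

The function $\rho$ is continuous and nondecreasing, with $\rho(y)\le Cy$.

For a positive integer $\tau$, let $x_j$ be the smallest solution of $\tau\rho(x_j)=j$, and set $F(z)=\prod_{j\ge1}(1-z^2/x_j^2)$. The number of zeros in $(0,y]$ differs from $\tau\rho(y)$ by at most $\min(1,C\tau y)$. For $|\operatorname{Im}z|\ge\eta$, integration by parts gives

$$
\big|\ln|F(z)|-\tau[u(z)+\Phi]\big|\le\int_0^\infty\min(1,C\tau y)\,\Big|\partial_y\ln|1-z^2/y^2|\Big|\,dy\le C_\eta\ln(2+\tau+|z|). \tag{C1}
$$

For the last step, bound the derivative by $|y-z|^{-1}+|y+z|^{-1}+2/y$ when $y\le2|z|$, and by $3|z|^2/y^3$ otherwise. Since $|F|$ increases with $|\operatorname{Im}z|$, (C1) also shows that $F$ has type at most $\tau$.

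Now put

$$
f(z)=F(z+i\eta)F(z-i\eta)\operatorname{sinc}^{2\tau}\zeta(z-1).
$$

This function is nonnegative on the real axis, and has type at most $2\tau(1+\zeta)$. By (C1),

$$
\frac{\ln f(x)}{2\tau}=\Phi+u(x+i\eta)+\ln|\operatorname{sinc}\zeta(x-1)|+O\!\left(\frac{\ln(2+\tau+|x|)}{\tau}\right).
$$

The function $u(x)+\ln|\operatorname{sinc}\zeta(x-1)|$ is nonpositive and vanishes only at $x=1$. It is also at most $-\ln(\zeta|x-1|)$, which dominates the remainder at large $|x|$ once $\tau$ is large.

Fix a small $\zeta$, then take $\eta$ small, and then take $\tau$ large. The maximum of $f$ on the real axis is attained at some $x_*$ with $|x_*-1|<\zeta$, and

$$
f(x_*)\ge e^{2\tau(\Phi-\zeta)},\qquad f(x)\le e^{2\tau[\Phi+u(B+\zeta)+\zeta]}\quad\text{for }|x|\le B+\zeta .
$$

Define

$$
f_0(z)=\operatorname{sinc}^2\zeta(z-1)\,\frac{f(z+x_*-1)}{f(x_*)},\qquad \tau_0=2\tau(1+2\zeta).
$$

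On $[-B,B]$ we have $f_0\le e^{2\tau[u(B+\zeta)+2\zeta]}$. Since $u(B+\zeta)\to-\Phi$ as $\zeta\to0$, a small enough $\zeta$ gives the claim. ∎

For an integer $n$ and a center $t_c$, define pulses $p_k$ by their Fourier transforms

$$
\varphi_k(\nu)=e^{i\nu t_c}f_0(E+\nu E/E_k)^n . \tag{C2}
$$

They are continuous and have unit integral. By the Paley–Wiener theorem they are supported in $|t-t_c|\le n\tau_0$. For $x$ on the spin line,

$$
|\varphi_k(x-E_k)|=f_0(xE/E_k)^n\le e^{-n\tau_0\Phi_*}. \tag{C3}
$$

As $n\to\infty$, each $p_k$ approaches in $L^1$ a Gaussian probability density, centered at $t_c$ and of width proportional to $\sqrt n$. This is the local limit argument for convolution powers [23], which we include for completeness.

Lemma 3 implies $\beta=-f_0''(E)>0$. The functions $f_0(E+\nu/\sqrt n)^n$ converge pointwise to $e^{-\beta\nu^2/2}$, and so do their first derivatives to its derivative. We have $\operatorname{sinc}^2y\le(1+y^2/3)^{-1}$ and $|f_0'(E+\nu)|\le C|\nu|$. For $n\ge3$, the functions and their derivatives are therefore dominated by $(1+c\nu^2)^{-3}$ and $C|\nu|(1+c\nu^2)^{-2}$, respectively. Both converge in $L^2$. Plancherel's theorem and the inequality $\|p\|_1\le\sqrt\pi\,\|(1+t^2)^{1/2}p\|_2$ then give $L^1$ convergence of the rescaled pulses.

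Two consequences follow. First, $P_k(t)$ is uniformly close to a Gaussian distribution function. Second, the integral in (A3) tends to zero uniformly in $t$ and in $|x|\le B$. Indeed, for the Gaussian, integration by parts bounds that integral by $O(n^{-1/2})/(E-B)$.

## Appendix D: Gates that attain the bound

Fix $0<\Phi_*<\Phi$ and $\gamma>0$. Let $n$ be the largest integer with $2n\tau_0(1+\gamma)\le T$, and put $\delta=e^{-n\tau_0\Phi_*}$. We use *early* pulses (C2), with $t_c=n\tau_0$, and *late* pulses, with $t_c=T-n\tau_0$. Both are supported in $[0,T]$. Their centers lie at least $\gamma n\tau_0\gg\sqrt n$ from $T/2$.

### 1. Reading and writing

Split $V(t)$ into its spin and logical part $Y_{\rm id}(t)$ and its auxiliary part $Z_{\rm id}(t)$. By condition (ii), $\|Y_{\rm id}\|^2\le1-2\eta$ for some $\eta>0$.

Let $Y_r$ be the trajectory (A3) with the early pulses. Let $Y_w$ be $Y_{\rm id}$ minus the trajectory (A3) with the late pulses. Both solve the first of Eqs. (3). By App. C, uniformly in $t$,

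$$
Y_r=Y_{\rm id}\operatorname{diag}(1-P_k^{\rm early})+o(1),\qquad Y_w=Y_{\rm id}\operatorname{diag}(P_k^{\rm late})+o(1).
$$

Put $D_f=1-Y_f^\dagger Y_f$ for $f=r,w$. For large $T$,

$$
D_r,D_w\ge\eta,\qquad D_w=1-o(1)\ \ (t\le T/2),\qquad D_r=1-o(1)\ \ (t\ge T/2). \tag{D1}
$$

The initial values are $Y_r(0)=Y_{\rm id}(0)$ and $Y_w(0)=0$. By (C3), the final values are $Y_r(T)=O(\delta)$ and $Y_w(T)=Y_{\rm id}(T)+O(\delta)$.

We will use a consequence of the polar decomposition. If $A$ has a bounded inverse and $Z^\dagger Z=A^\dagger A+O(\delta)$, then $Z$ equals a unitary times $A$, up to $O(\delta)$.

Lemma 1 now supplies linear controls for both trajectories. We choose $Z_r(0)=Z_{\rm id}(0)$ and $Z_w(T)=Z_{\rm id}(T)+O(\delta)$. Apply these controls to all $m$ cells, and call the resulting Hamiltonians $H_r$ and $H_w$. The isometries $\Psi_f=\binom{Y_f}{Z_f}^{\otimes m}$ solve the corresponding Schrödinger equations.

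### 2. Superposing the two branches

We work in the sector with one excitation per cell. Add a two-state ancilla with basis $|r\rangle,|w\rangle$, initially in $|r\rangle$.

Let $Q$ be the circuit projector onto states with no logical photon and with one auxiliary photon in each cell. In this sector its range has dimension $2^m$, and all its states have the spins in the vacuum. Also, $Q\Psi_f=Z_f^{\otimes m}$.

We prescribe the state outside the range of $Q$ to be

$$
\mathcal Y=(1-Q)\Psi_r\otimes|r\rangle+(1-Q)\Psi_w\,\mathcal U\otimes|w\rangle .
$$

The two branches are orthogonal, so

$$
1-\mathcal Y^\dagger\mathcal Y=D_r^{\otimes m}+\mathcal U^\dagger D_w^{\otimes m}\mathcal U-1\ge\eta^m-o(1)>0 . \tag{D2}
$$

The inequality follows from (D1), because at every time one of the two tensor powers equals $1-o(1)$.

Apply Lemma 1 to $\mathcal Y$, with

$$
H_0=\sum_{f=r,w}(1-Q)H_f(1-Q)\otimes|f\rangle\langle f| .
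$$

Identify $\mathbb C^d$ with $\operatorname{ran}Q\otimes|r\rangle$, and start from $\mathcal Z(0)=Z_{\rm id}(0)^{\otimes m}$. This choice is allowed because $D_w(0)=1$. It makes the initial state exactly $V^{\otimes m}\otimes|r\rangle$. The source term is

$$
S=(1-Q)H_rQ\Psi_r\otimes|r\rangle+(1-Q)H_wQ\Psi_w\,\mathcal U\otimes|w\rangle .
$$

We must check that the resulting Hamiltonian has the form (1). The spin terms annihilate the range of $Q$, so the factors $1-Q$ in $H_0$ modify only the circuit terms. For the same reason, the range of $S$ has the spins in the vacuum.

Hence $K=S\mathcal Z^{-1}$ connects only states in which the circuit holds all $m$ excitations. In this sector, such circuit states never occur together with a spin excitation. Thus $K+K^\dagger$ is the restriction of an operator on the circuit alone. Each logical resonator holds at most one photon, so the control is admissible.

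At the final time,

$$
\mathcal Y(T)=(1-Q)V(T)^{\otimes m}\mathcal U\otimes|w\rangle+O(\delta).
$$

By (D2) and the polar decomposition, $\mathcal Z(T)$ equals a unitary times $Z_{\rm id}(T)^{\otimes m}\mathcal U$, up to $O(\delta)$. A last circuit operation, acting only within the range of $Q$, undoes this unitary and flips the ancilla to $|w\rangle$. The final state is

$$
V(T)^{\otimes m}\mathcal U\otimes|w\rangle+O(\delta).
$$

The error is therefore $O(\delta^2)=O(e^{-\Phi_*T/(1+\gamma)})$. Letting $\Phi_*\to\Phi$ and $\gamma\to0$, and combining with App. B, proves Result 2. ∎
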